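\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}{Remarks}
\newtheorem{examples}{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\urho}{\underline{\rho}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Short Fourier Proof of Explosion\\ in an Inelastic Kac Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the inelastic Kac model of Pulvirenti and Toscani, which leaves invariant the symmetric stable laws of a certain index $\alpha$. Bonomi, Perversi and Regazzini [arXiv:1306.0691] showed that, for a class of initial data with tails heavier than $x^{-\alpha}$, half of the mass escapes to $-\infty$ and half to $+\infty$, and they bounded the rate of this explosion from below. We give a proof of about one page, based on a one-sided comparison of characteristic functions. It needs no probabilistic representation and no limit theorem, it removes the monotonicity hypothesis, and it yields a rate at least as large as the one derived in the original proof. The rate displayed in the original statement can be of larger order than the one derived there. We prove the displayed rate too, under a proviso that can always be met by a suitable choice of the auxiliary parameters, and we show by an example that it is false for arbitrary choices.
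\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the \textit{inelastic Kac model} of \cite{PT}, a one-dimensional caricature of a spatially homogeneous granular gas. Fix $p>0$ and put
\[
\alpha:=\frac{2}{1+p},\qquad c_p(\theta):=\cos\theta\,|\cos\theta|^p,\qquad s_p(\theta):=\sin\theta\,|\sin\theta|^p .
\]
The velocity of a particle at time $t$ has a probability distribution (p.d.) $\mu(\cdot,t)$ on $\R$, whose characteristic function (c.f.) $\vphi(\cdot,t)$ solves
\begin{equation}\label{eq}
\frac{\partial}{\partial t}\vphi(\xi,t)=\frac1{2\pi}\int_0^{2\pi}\vphi(\xi c_p(\theta),t)\,\vphi(\xi s_p(\theta),t)\,d\theta-\vphi(\xi,t),
\qquad \vphi(\xi,0)=\vphi_0(\xi).
\end{equation}
Here $\vphi_0$ is the c.f.\ of the initial datum $\mu_0$. Let $F_0^*$ be the distribution function of the symmetrized datum $A\mapsto[\mu_0(A)+\mu_0(-A)]/2$, and set
\[
\rho(x):=x^\alpha[1-F_0^*(x)]=\tfrac12\,x^\alpha\,\mu_0\big([-x,x]^c\big),\qquad
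\urho(x):=\inf_{y\ge x}\rho(y)\qquad(x>0).
\]

When $\rho$ has a finite limit at infinity, $\mu(\cdot,t)$ converges weakly to a symmetric $\alpha$-stable law, possibly degenerate; see \cite{BLR,GR}. Heavier tails can produce \textit{explosion}, which means that
\begin{equation}\label{explosion}
\lim_{t\to+\infty}\mu((-\infty,-x),t)=\lim_{t\to+\infty}\mu((x,+\infty),t)=\frac12\qquad(x\ge0).
\end{equation}
Escape of the mass to infinity was established, with rates, by Carlen, Gabetta and Regazzini for infinite-energy solutions of the elastic Kac and Boltzmann equations \cite{CGR08,CGR07}. For \eqref{eq}, it is the content of the main theorem of Bonomi, Perversi and Regazzini \cite[Theorem 1]{BPR}, who also say how fast $x$ may grow with $t$. Theirs is the only proof of that theorem known to us. It represents the solution as a weighted sum over a random McKean tree and splits $F_0^*$ into a part attracted to a stable law and a remainder. It then applies a Berry--Esseen inequality for stable limits and balances eight error terms.

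We keep from these papers the idea of comparing the solution with a very widely spread equilibrium. The simplification is that the solution need not be \textit{approximated} by that equilibrium. Small intervals have small mass as soon as the c.f.\ is small, so an \textit{upper bound} for the c.f.\ is enough. Heavy tails give such a bound near the origin, and the equation carries it to an exponentially growing range of frequencies. Nothing has to be split off, and only two terms are left to balance.

The ingredients are classical, although we prove all that we need. Proposition~\ref{prop:comp} is a one-sided form of the pointwise stability estimate of Bobylev, Cercignani and Gamba \cite[Section 5.2]{BCG}, which goes back to \cite{BC}. That estimate expresses the contraction of the Fourier metrics of \cite{GTW}, applied to \eqref{eq} in \cite{PT}. Pointwise majorants of the Fourier transform have also been used to propagate regularity \cite{DFT}. The averaging in Step~1 below is that of the truncation inequality for c.f.'s \cite{Loeve}, and Step~3 is a variant of Esseen's bound for concentration functions \cite{Esseen}.

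One point in the statement of \cite{BPR} needs care. The rate displayed there differs from the rate reached at the end of its proof by a factor that depends on auxiliary parameters and may be unbounded. We prove the latter rate in all cases. We prove the displayed one under a proviso which covers all the examples in \cite{BPR} and which, for every admissible datum, holds for a suitable choice of those parameters. For an arbitrary choice, the displayed formula is false.

Section~\ref{sec:prel} collects the preliminaries, Section~\ref{sec:results} states the results, and Section~\ref{sec:proof} proves the main theorem. Appendix~\ref{app:A} contains the few lines that prove Proposition~\ref{prop:comp}. The counterexample, on which the main theorem does not depend, is in Appendix~\ref{app:B}.

\section{Preliminaries}\label{sec:prel}

Write $\av{\cdot}$ for the mean with respect to a uniformly distributed angle $\theta$, and put $\ell:=|c_p(\theta)|$, $r:=|s_p(\theta)|$. Then $\ell^\alpha+r^\alpha=1$. Hence the function
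\[
\lambda(b):=1-\av{\ell^b+r^b}\qquad(b\ge0)
\]
satisfies $\lambda(0)=-1$, $\lambda(\alpha)=0$ and $\lambda(b)>0$ for $b>\alpha$. We set
\[
\sigma^*:=\sup_{b>\alpha}\frac{\lambda(b)}{b}>0 .
\]
On $(0,1)$, the distribution function of $\ell$ is $z\mapsto\frac2\pi\arcsin z^{\alpha/2}$, so its density is
\begin{equation}\label{density}
\frac{\alpha}{\pi}\,z^{\alpha/2-1}(1-z^\alpha)^{-1/2}\ \ge\ \frac\alpha\pi .
\end{equation}

Let $\vphi^*:=\Re\vphi$. This function is jointly continuous, because $|\partial_t\vphi|\le2$. The law of $(c_p(\theta),s_p(\theta))$ is invariant under a change of sign of either coordinate, and so the integral term in \eqref{eq} equals the real number $\av{\vphi^*(\ell\xi,t)\vphi^*(r\xi,t)}$. The real part of \eqref{eq} therefore gives
\begin{equation}\label{duhamel}
\vphi^*(\xi,t)=e^{-t}\vphi^*(\xi,0)+\int_0^te^{s-t}\av{\vphi^*(\ell\xi,s)\,\vphi^*(r\xi,s)}\,ds .
\end{equation}
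The imaginary part gives $\Im\vphi(\cdot,t)=e^{-t}\Im\vphi_0$, that is,
\begin{equation}\label{odd}
\mu(A,t)-\mu(-A,t)=e^{-t}[\mu_0(A)-\mu_0(-A)]\qquad\text{for every Borel set }A .
\end{equation}
We shall use the following comparison principle for the linearization of \eqref{duhamel}.

\begin{proposition}\label{prop:comp}
Let $w$ be a bounded, continuous real function on $[0,+\infty)^2$ such that
\begin{equation}\label{sub}
w(\xi,t)\le e^{-t}w(\xi,0)+\int_0^te^{s-t}\av{w(\ell\xi,s)+w(r\xi,s)}\,ds\qquad(\xi,t\ge0).
\end{equation}
If $w(\xi,0)\le\sum_iA_i\xi^{b_i}$ for all $\xi\ge0$, where the sum is finite and $A_i,b_i\ge0$, then
\[
w(\xi,t)\le\sum_iA_i\xi^{b_i}e^{-\lambda(b_i)t}\qquad(\xi,t\ge0).
\]
\end{proposition}

This follows from Gronwall's lemma, as shown in Appendix~\ref{app:A}.

\section{Results}\label{sec:results}

We begin by recalling the hypothesis of \cite{BPR}. \textit{There are a strictly increasing, divergent sequence $(x_m)_{m\ge1}$ of positive numbers and a nonincreasing function $c\colon\R^+\to(0,\alpha]$ such that}
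\begin{equation}\label{cond1}
\theta_m:=c(x_m)\rho(x_m)\longrightarrow+\infty
\end{equation}
\textit{(so that $\rho(x_m)\to+\infty$ as well) and, for every $m$,}
\begin{equation}\label{cond2}
x\longmapsto F_0^*(x)-\frac{\theta_m}{\alpha(-x)^\alpha}\quad\textit{is nondecreasing on }(-\infty,-x_m).
\end{equation}
Put $H_k(x):=c(x)[1-F_0^*(x)]^k$ and $H_k^{-1}(y):=\inf\{x:H_k(x)<y\}$. Given $\delta\in(0,1)$ and positive constants $\tau',\tau_1'',\tau_2''$, define, for large $t$,
\[
m(t):=\sup\Big\{n:\ x_n\le 2^{1/2}e^{\tau't}\wedge H_1^{-1}(e^{-\tau_1''t})\wedge H_{2-\delta}^{-1}(e^{-\tau_2''t})\Big\}.
\]
Theorem~1 of \cite{BPR} asserts \eqref{explosion} and, for suitable constants and every positive function $\veps$ vanishing at infinity,
\begin{equation}\label{rate-rho}
\lim_{t\to+\infty}\mu\big([\rho(x_{m(t)})^{1/\alpha}\veps(t),+\infty),t\big)=\frac12 .
\end{equation}
Its proof ends with the threshold $a_{m(t)}^{1/\alpha}\veps(t)$, where $a_m$ is asymptotic to a constant multiple of $\theta_m$. What is derived there is thus
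\begin{equation}\label{rate-theta}
\lim_{t\to+\infty}\mu\big([\theta_{m(t)}^{1/\alpha}\veps(t),+\infty),t\big)=\frac12 ,
\end{equation}
which is the same assertion as \eqref{rate-rho} when $\inf c>0$.

The constant $\tau'$ in \cite{BPR} is $\tau\sigma/2$, with $0<\tau<1-\alpha/2$ and $0<\sigma<2(1-2R_q)/(q\alpha)$, where $q>2$ and $R_q=\av{|\cos\theta|^q}$. This upper bound for $\sigma$ is $\lambda(b)/b$ at $b=q\alpha/2$. All the values of $\tau'$ allowed there are therefore smaller than $\sigma^*/2$, and are covered by part (iii) of the following theorem.

\begin{theorem}\label{thm}
Let $\mu(\cdot,t)$ be the solution of \eqref{eq}, and put $\kappa:=\alpha/(4\pi e)$.
\begin{itemize}
\item[\rm(i)] For all $b>\alpha$, $t\ge1$ and $K,L>0$ with $\urho(K)>0$,
\begin{equation}\label{bound}
\mu([-L,L],t)\le 2\,\Gamma\Big(1+\frac1\alpha\Big)\frac{L}{(\kappa\urho(K))^{1/\alpha}}
+2\,\Gamma(1+b)\Big(\frac KL\Big)^be^{-\lambda(b)(t-1)} .
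\end{equation}
\item[\rm(ii)] Assume that $\rho(x)\to+\infty$ as $x\to+\infty$. If $0<\sigma<\sigma^*$ and $0\le L(t)=o\big(\urho(e^{\sigma t})^{1/\alpha}\big)$, then
\[
\lim_{t\to+\infty}\mu((-\infty,-L(t)),t)=\lim_{t\to+\infty}\mu((L(t),+\infty),t)=\frac12 ,
\]
and the same is true for the closed half-lines. In particular, \eqref{explosion} holds.
\item[\rm(iii)] Assume \eqref{cond1}--\eqref{cond2}. Then $\rho(x)\to+\infty$ and \eqref{explosion} holds. Moreover, \eqref{rate-theta} holds for all $\tau'\in(0,\sigma^*)$, $\tau_1'',\tau_2''>0$, $\delta\in(0,1)$ and every positive $\veps$ vanishing at infinity. So does \eqref{rate-rho}, provided that
\begin{equation}\label{proviso}
\rho(x_m)=O\big(\urho(x_m)\big)\qquad(m\to+\infty).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remarks}
(a) Condition \eqref{proviso} is obvious when $\rho$ is eventually nondecreasing. It also holds when $\inf c>0$, by \eqref{minorant} below. Every example in \cite{BPR} is of one of these two kinds.

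(b) \textit{For every datum satisfying \eqref{cond1}--\eqref{cond2}, the sequence $(x_m)$ and the function $c$ can be chosen so that \eqref{proviso} holds too.} Indeed, pick $y_m\ge x_m$ with $\rho(y_m)\le2\urho(x_m)\le2\urho(y_m)$. By \eqref{minorant}, $d_m:=\theta_m/\rho(y_m)$ lies in $(0,\alpha]$. Pass to a subsequence along which $y_m$ is strictly increasing and $d_m$ is monotone. Let $\tilde c\colon\R^+\to(0,\alpha]$ be a nonincreasing step function with $\tilde c(y_m)=\min\{d_1,d_m\}$. Then $\tilde c(y_m)\rho(y_m)=\min\{d_1\rho(y_m),\theta_m\}$ diverges and is at most $\theta_m$. Since \eqref{cond2} survives when $\theta_m$ is decreased and $x_m$ is increased, $(y_m)$ and $\tilde c$ are as required.
\end{remarks}

\begin{examples}
(1) If $1-F_0^*(x)=x^{-\beta}/2$ for $x\ge1$, with $0<\beta<\alpha$, then part (ii) allows $L(t)=\veps(t)e^{\sigma(1-\beta/\alpha)t}$ for every $\sigma<\sigma^*$. The lower bound in \cite{BPR} has the same form, with a constant $B\le\tau'<\sigma^*/2$ in place of $\sigma$.

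(2) If $1-F_0^*(x)=x^{-\alpha}\log x$ for large $x$, then part (ii) allows $L(t)=\veps(t)t^{1/\alpha}$, as in \cite{BPR}.
\end{examples}

The first part of the next statement shows that \eqref{proviso} cannot simply be omitted. The second answers in the negative the question, left open in Section~3 of \cite{BPR}, whether unboundedness of $\rho$ forces explosion.

\begin{proposition}\label{prop:counter}
Let $p>0$ be arbitrary.
\begin{itemize}
\item[\rm(i)] There are $\mu_0$, $(x_m)$ and $c$ satisfying \eqref{cond1}--\eqref{cond2}, and a positive $\veps$ vanishing at infinity, such that, for all $\tau',\tau_1'',\tau_2''>0$ and $\delta\in(0,1)$,
\[
\liminf_{t\to+\infty}\mu\big([\rho(x_{m(t)})^{1/\alpha}\veps(t),+\infty),t\big)=0 .
\]
\item[\rm(ii)] There is $\mu_0$ with $\limsup_{x\to+\infty}\rho(x)=+\infty$ such that $\mu(\cdot,t)$ converges weakly to the unit mass at $0$ along a divergent sequence of times.
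\end{itemize}
\end{proposition}

Both data are constructed in Appendix~\ref{app:B}.

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Steps 1--3 prove \eqref{bound}, and Step~4 deduces the rest. For $\xi,t\ge0$ put
\[
u(\xi,t):=|\vphi^*(\xi,t)|,\qquad a:=\kappa\urho(K),\qquad g(\xi):=e^{-a\xi^\alpha}.
\]
Both $u$ and $g$ take values in $[0,1]$.

\medskip\noindent
\textbf{Step 1: }\textit{At time $1$, $u\le g$ on $[0,1/K]$.}
From \eqref{duhamel} and $u(r\xi,s)\le1$,
\[
1-u(\xi,t)\ge e^{-t}[1-u(\xi,0)]+\int_0^te^{s-t}\av{1-u(\ell\xi,s)}\,ds .
\]
Both terms on the right are nonnegative. Keeping only the first gives $1-u(\cdot,s)\ge e^{-s}[1-u(\cdot,0)]$. We insert this into the second and use $|\cos y|\le1-\frac12\sin^2y$, to get
\[
1-u(\xi,1)\ge\frac1e\av{1-u(\ell\xi,0)}\ge\frac1{2e}\int_\R\av{\sin^2(\ell\xi x)}\,\mu_0(dx).
\]
For $|y|\ge1$, \eqref{density} yields
\[
\av{\sin^2(\ell y)}\ge\frac\alpha\pi\int_0^1\sin^2(zy)\,dz=\frac{\alpha}{2\pi}\Big(1-\frac{\sin2y}{2y}\Big)\ge\frac\alpha{4\pi}.
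\]
Since $\mu_0\{|x|>1/\xi\}=2\rho(1/\xi)\xi^\alpha$, we conclude that
\[
u(\xi,1)\le1-\kappa\rho(1/\xi)\xi^\alpha\le1-a\xi^\alpha\le g(\xi)\qquad(0<\xi\le1/K).
\]
At $\xi=0$ both functions equal $1$.

\medskip\noindent
\textbf{Step 2: }\textit{Propagation of the bound.}
Let $w(\xi,t):=[u(\xi,t+1)-g(\xi)]^+$. By Step~1, $w(\cdot,0)$ vanishes on $[0,1/K]$, and it never exceeds $1$. Hence $w(\xi,0)\le(K\xi)^b$ for all $\xi\ge0$. For numbers in $[0,1]$,
\[
u_1u_2-g_1g_2=(u_1-g_1)u_2+g_1(u_2-g_2)\le(u_1-g_1)^++(u_2-g_2)^+ .
\]
Write \eqref{duhamel} with the origin of time moved to $1$, take absolute values, and subtract $g(\xi)=g(\ell\xi)g(r\xi)$. The last inequality then gives
\[
u(\xi,t+1)-g(\xi)\le e^{-t}w(\xi,0)+\int_0^te^{s-t}\av{w(\ell\xi,s)+w(r\xi,s)}\,ds .
\]
The right-hand side is nonnegative, so $w$ satisfies \eqref{sub}. By Proposition~\ref{prop:comp},
\begin{equation}\label{key}
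u(\xi,t)\le e^{-a\xi^\alpha}+(K\xi)^be^{-\lambda(b)(t-1)}\qquad(\xi\ge0,\ t\ge1).
\end{equation}

\medskip\noindent
\textbf{Step 3: }\textit{From the c.f.\ to the p.d.}
The function $(1+x^2/L^2)^{-1}=\int_0^{+\infty}e^{-y}\cos(xy/L)\,dy$ is positive, and it is at least $1/2$ for $|x|\le L$. By Fubini's theorem and \eqref{key},
\[
\begin{split}
\mu([-L,L],t)&\le2\int_0^{+\infty}e^{-y}\vphi^*(y/L,t)\,dy\\
&\le2\int_0^{+\infty}e^{-a(y/L)^\alpha}dy+2\Big(\frac KL\Big)^be^{-\lambda(b)(t-1)}\int_0^{+\infty}y^be^{-y}\,dy ,
\end{split}
\]
which is \eqref{bound}.

\medskip\noindent
\textbf{Step 4: }\textit{Choice of the parameters.}
For (ii), fix $b>\alpha$ with $\sigma b<\lambda(b)$ and apply \eqref{bound} with $K=e^{\sigma t}$ and $L=\max\{1,L(t)\}$. The first term tends to $0$ by hypothesis, and the second is $O(e^{(\sigma b-\lambda(b))t})$. Thus $\mu([-L(t),L(t)],t)\to0$. By \eqref{odd}, the masses of the two remaining half-lines differ by at most $e^{-t}$, and (ii) follows.

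For (iii), the function in \eqref{cond2} is nondecreasing and vanishes at $-\infty$, so it is nonnegative. Since $1-F_0^*(x)=\lim_{y\downarrow x}F_0^*(-y)$, this gives
\begin{equation}\label{minorant}
\urho(x_m)\ge\theta_m/\alpha\qquad(m\ge1).
\end{equation}
In particular $\rho(x)\to+\infty$, and (ii) applies. Fix $\sigma\in(\tau',\sigma^*)$. For large $t$ we have $x_{m(t)}\le2^{1/2}e^{\tau't}\le e^{\sigma t}$, so that $\urho(x_{m(t)})\le\urho(e^{\sigma t})$. By \eqref{minorant} we may take $L(t)=\theta_{m(t)}^{1/\alpha}\veps(t)$ in (ii), which proves \eqref{rate-theta}. Under \eqref{proviso} we may take $L(t)=\rho(x_{m(t)})^{1/\alpha}\veps(t)$, which proves \eqref{rate-rho}. \qed

\medskip
If only \eqref{explosion} and \eqref{rate-theta} are wanted, under \eqref{cond1}--\eqref{cond2}, then Step~1 reduces to one line. By \eqref{cond2}, for $0<\xi\le1/x_m$,
\[
1-u(\xi,0)\ge\theta_m\int_{1/\xi}^{+\infty}\frac{\sin^2(\xi x)}{x^{1+\alpha}}\,dx=\theta_m\xi^\alpha\int_1^{+\infty}\frac{\sin^2y}{y^{1+\alpha}}\,dy .
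\]
Step~2 can then start at time $0$, with $K=x_m$ and $a$ a constant multiple of $\theta_m$.

\appendix

\section{Proof of Proposition \ref{prop:comp}}\label{app:A}

The function $h(\xi,t):=\sum_iA_i\xi^{b_i}e^{-\lambda(b_i)t}\ge0$ solves $\partial_th+h=\av{h(\ell\xi,t)+h(r\xi,t)}$, so it satisfies \eqref{sub} with equality. Put $M(t):=\sup_{\xi\ge0}[w(\xi,t)-h(\xi,t)]^+$, a bounded, lower semicontinuous function. Subtracting the equality for $h$ from \eqref{sub}, and using $w(\cdot,0)\le h(\cdot,0)$, we find $M(t)\le2\int_0^tM(s)\,ds$. Gronwall's lemma gives $M\equiv0$. \qed

\section{Proof of Proposition \ref{prop:counter}}\label{app:B}

We place atoms so far apart that, at suitable times, the effect of the first $n$ has died out while the others are not yet felt.

\medskip\noindent
\textit{The datum.} Let $x_0\ge2/\alpha$ and $x_k:=\exp(x_{k-1}^2)$, so that $x_k\ge2x_{k-1}$ and $x_k\ge k$. Put
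\[
\eta_n:=\sum_{k>n}(1+k^2)\,e^{x_{k-1}}x_k^{-\alpha}\le\sum_{k>n}(1+k^2)\exp(-2^{k-1}x_0)\qquad(n\ge0).
\]
Then $\eta_n\to0$, and we fix $x_0$ so large that $\eta_0\le1/2$. On $(0,+\infty)$ consider the measure
\[
\sum_{k\ge1}\Big(\alpha x^{-1-\alpha}\,\mathbf 1_{\{x>x_k\}}\,dx+k^2x_k^{-\alpha}\,\delta_{2x_k}(dx)\Big).
\]
Its $k$-th term has mass $(1+k^2)x_k^{-\alpha}$, so its total mass is at most $1/2$. Let $\mu_0$ be the symmetric p.d.\ that agrees with it on $(0,+\infty)$ and has its remaining mass at $0$. Since $x_n^\alpha\le e^{x_n}$,
\[
n+n^2\le\rho(x_n)\le n+n^2+\eta_n\le n+n^2+\tfrac12\qquad(n\ge1).
\]
On $\{|x|>x_n\}$, $\mu_0$ dominates $\alpha n|x|^{-1-\alpha}dx$, so \eqref{cond2} holds with $\theta_n=\alpha n$. The numbers $c(x_n):=\alpha n/\rho(x_n)$ lie in $[\alpha/(n+2),\alpha/(n+1)]$. They therefore extend to a nonincreasing step function $c\colon\R^+\to(0,\alpha]$, and \eqref{cond1} holds.

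\medskip\noindent
\textit{The times.} Put $t_n:=x_n$. For $k\in\{1,2-\delta\}$ we have $H_k(x_n)\ge\alpha x_n^{-2\alpha}/(n+2)$, which for large $n$ exceeds both $e^{-\tau_1''t_n}$ and $e^{-\tau_2''t_n}$. As $H_k$ is nonincreasing, both generalized inverses in the definition of $m(t_n)$ are then at least $x_n$. Also, $x_n\le2^{1/2}e^{\tau't_n}<x_{n+1}$ for large $n$. Hence $m(t_n)=n$ eventually, whatever the constants.

\medskip\noindent
\textit{The solution at time $t_n$.} Since $\mu_0$ is symmetric, $\vphi=\vphi^*$. By \eqref{duhamel} and the inequality $1-yz\le(1-y)+(1-z)$, valid for $y,z\le1$, the function $w:=1-\vphi$ satisfies \eqref{sub}. In $w(\xi,0)=\int_\R(1-\cos\xi x)\mu_0(dx)$ we bound separately the first $n$ densities, the first $n$ pairs of atoms (by $1-\cos y\le y^2/2$) and the terms with $k>n$ (by $1-\cos y\le2$). This gives
\[
w(\xi,0)\le Cn\xi^\alpha+4n^3x_n^2\,\xi^2+4e^{-x_n}\eta_n,\qquad C:=2\alpha\int_0^{+\infty}\frac{1-\cos y}{y^{1+\alpha}}\,dy<+\infty .
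\]
Proposition~\ref{prop:comp}, with the exponents $\alpha$, $2$ and $0$, yields
\begin{equation}\label{upper}
0\le1-\vphi(\xi,t_n)\le Cn\xi^\alpha+4n^3x_n^2e^{-\lambda(2)x_n}\xi^2+4\eta_n\qquad(\xi\ge0).
\end{equation}
Since $\alpha<2$, we have $\lambda(2)>0$, and the coefficient of $\xi^2$ tends to $0$.

\medskip\noindent
\textit{Conclusion.} Let $\veps(t):=n^{-1/(2\alpha)}$ on $[t_n,t_{n+1})$, and $\veps(t):=1$ for $t<t_1$. The numbers $L_n:=\rho(x_n)^{1/\alpha}\veps(t_n)$ satisfy $L_n^\alpha\ge n^{3/2}$, so \eqref{upper} shows that $\vphi(\xi/L_n,t_n)\to1$ for every $\xi$. By L\'evy's continuity theorem, $\mu([L_n,+\infty),t_n)\to0$, which proves (i).

For (ii), move the absolutely continuous part of $\mu_0$ to the origin. We still have $\rho(x_n)\ge n^2$, while \eqref{upper} now holds without its first term. Thus $\vphi(\xi,t_n)\to1$ for every $\xi$, and $\mu(\cdot,t_n)$ converges weakly to the unit mass at $0$. \qed

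\begin{thebibliography}{99}

\bibitem{BLR} Bassetti, F., Ladelli, L., Regazzini, E.: Probabilistic study of the speed of approach to equilibrium for an inelastic Kac model. J. Stat. Phys. \textbf{133}, 683--710 (2008)

\bibitem{BC} Bobylev, A.V., Cercignani, C.: Self-similar asymptotics for the Boltzmann equation with inelastic and elastic interactions. J. Stat. Phys. \textbf{110}, 333--375 (2003)

\bibitem{BCG} Bobylev, A.V., Cercignani, C., Gamba, I.M.: Generalized kinetic Maxwell type models of granular gases. arXiv:0901.3864. Proofs in: On the self-similar asymptotics for generalized non-linear kinetic Maxwell models. arXiv:math-ph/0608035

\bibitem{BPR} Bonomi, A., Perversi, E., Regazzini, E.: Probabilistic view of explosion in an inelastic Kac model. J. Stat. Phys. \textbf{154}, 1292--1324 (2014). We refer to the text of arXiv:1306.0691

\bibitem{CGR07} Carlen, E.A., Gabetta, E., Regazzini, E.: On the rate of explosion for infinite energy solutions of the spatially homogeneous Boltzmann equation. J. Stat. Phys. \textbf{129}, 699--723 (2007)

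\bibitem{CGR08} Carlen, E.A., Gabetta, E., Regazzini, E.: Probabilistic investigations on the explosion of solutions of the Kac equation with infinite energy initial distribution. J. Appl. Probab. \textbf{45}, 95--106 (2008)

\bibitem{DFT} Desvillettes, L., Furioli, G., Terraneo, E.: Propagation of Gevrey regularity for solutions of the Boltzmann equation for Maxwellian molecules. Trans. Amer. Math. Soc. \textbf{361}, 1731--1747 (2009)

\bibitem{Esseen} Esseen, C.-G.: On the Kolmogorov--Rogozin inequality for the concentration function. Z. Wahrsch. Verw. Gebiete \textbf{5}, 210--216 (1966)

\bibitem{GR} Gabetta, E., Regazzini, E.: Complete characterization of convergence to equilibrium for an inelastic Kac model. J. Stat. Phys. \textbf{147}, 1007--1019 (2012)

\bibitem{GTW} Gabetta, E., Toscani, G., Wennberg, B.: Metrics for probability distributions and the trend to equilibrium for solutions of the Boltzmann equation. J. Stat. Phys. \textbf{81}, 901--934 (1995)

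\bibitem{Loeve} Lo\`eve, M.: Probability Theory I, 4th edn. Springer, New York (1977)

\bibitem{PT} Pulvirenti, A., Toscani, G.: Asymptotic properties of the inelastic Kac model. J. Stat. Phys. \textbf{114}, 1453--1480 (2004)

\end{thebibliography}

\end{document}
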